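\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Fractional Isomorphism of Graphons: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Greb\'ik and Rocha that five descriptions of fractional isomorphism of graphons are equivalent.
It rests on two facts.
Tree densities are the moments of a measure on the Hilbert cube, and the minimal quotient of the graphon acts on this cube by sending coordinate functions to coordinate functions.
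The pairs of bounded functions that are exchanged by a Markov operator and its adjoint form an algebra.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\emph{Fractional isomorphism} is the linear programming relaxation of graph isomorphism.
It can also be recognized by refining degrees, by comparing partitions, or by counting trees.
Greb\'ik and Rocha \cite{GR} found a graphon version of each of these descriptions and proved that the resulting conditions are still equivalent.

The purpose of this paper is to prove their theorem, with all five conditions, by a much shorter route.
No result of \cite{GR} or of the finite theory is used.
The only tools are the textbook facts on measurability stated in Appendix~\ref{app}, chiefly the monotone class theorem.

\subsection{Finite Graphs}

Graphs $G$ and $H$ with adjacency matrices $A_G$ and $A_H$ are \emph{fractionally isomorphic} if the equation $A_GS=SA_H$ has a doubly stochastic solution $S$.
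Tinhofer \cite{Tin} and Ramana, Scheinerman and Ullman \cite{RSU} characterized this relation by iterated degree sequences and by equitable partitions.
By the work of Dvo\v r\'ak \cite{Dvo} and of Dell, Grohe and Rattan \cite{DGR}, it holds exactly when each tree has equally many homomorphisms to $G$ and to $H$.

The finite argument closest to ours is that of Grohe, Rattan and Seppelt \cite{GRS}.
They pass directly from tree counts to the matrix $S$, using that the homomorphism vectors of rooted trees are closed under entrywise products.
We also borrow the idea of a lemma of Tinhofer \cite[Lemma~1]{Tin}, see \cite[Section~2.1]{GRS}: if $S$ is doubly stochastic, $Sg=f$ and $S^Tf=g$, then $f_i=g_j$ whenever $S_{ij}>0$.

\subsection{Graphons}

Fix a standard Borel space $(X,\mathcal{B})$ with a Borel probability measure $\mu$.
By a \emph{graphon} on $X$ we mean a symmetric Borel function $W:X\times X\to[0,1]$, see \cite{Lov}.
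Its integral operator and the density of a finite graph $F$ in $W$ are
$$T_Wf(x)=\int_X W(x,y)f(y)\,d\mu(y),\qquad t(F,W)=\int_{X^{V(F)}}\prod_{uv\in E(F)}W(x_u,x_v)\prod_{v\in V(F)}d\mu(x_v).$$
The operator $T_W$ is bounded and self-adjoint on $L^2(X,\mu)$, and it determines $W$ almost everywhere.
It sends bounded Borel functions to bounded Borel functions.

If $q:(X,\mu)\to(Y,\rho)$ is measure preserving and $V$ is a graphon on $Y$, then the \emph{pull-back} $V^q(x,y)=V(q(x),q(y))$ has the same densities as $V$.
Graphons $W$ and $V$ are \emph{isomorphic} if $W=V^q$ almost everywhere for a measure preserving Borel isomorphism $q$ between conull sets.
They are \emph{weakly isomorphic} if $t(F,W)=t(F,V)$ for all finite graphs $F$.\footnote{As recalled in \cite{GR}, this is the same as having cut distance zero, see \cite{BCLSV,Lov}. If there are atoms, the cut distance is computed, as usual, after pulling back to an atomless space.}

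\subsection{Fractional Isomorphism of Graphons}\label{sec:defs}

The notions in this subsection are those of \cite{GR}.

A bounded operator $S$ between the $L^2$ spaces of two probability measures is a \emph{Markov operator} if it preserves non-negativity, $S\one=\one$ and $S^*\one=\one$.
The last condition says that $S$ preserves integrals.
Adjoints and compositions of Markov operators are again Markov operators.

Every sub-$\sigma$-algebra of $\mathcal{B}$ is required to contain the Borel null sets, and $\sigma_\mu(\cdots)$ denotes the smallest such $\sigma$-algebra for which the listed maps are measurable.
A sub-$\sigma$-algebra $\cC$ is \emph{$W$-invariant} if $T_W$ maps $L^2(X,\cC,\mu)$ into itself.
There is a minimum one, denoted by $\cC(W)$; its existence is part of Proposition~\ref{pr:minimum}.
We put $W_\cC=\EE(W|\cC\times\cC)$.
A \emph{quotient map} for $\cC$ is a measure preserving Borel map $q:(X,\mu)\to(Y,\rho)$, with $Y$ standard Borel, such that $\sigma_\mu(q)=\cC$.
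The \emph{quotient} $W/\cC$ is the graphon on $Y$ whose pull-back under $q$ is $W_\cC$.
Up to isomorphism it does not depend on $q$, see Appendix~\ref{app}.

For a compact metrizable space $Z$, let $\mathscr{M}_{\le1}(Z)$ be the compact metrizable space of Borel measures on $Z$ of mass at most $1$, with the weak* topology.
Set
$$\MM_0=\{\star\},\qquad \MM_{n+1}=\MM_n\times\mathscr{M}_{\le1}(\MM_n),\qquad \MM=\{\star\}\times\prod_{n\ge0}\mathscr{M}_{\le1}(\MM_n).$$
The maps $i_{W,n}:X\to\MM_n$ are given by $i_{W,0}=\star$ and
$$i_{W,n+1}(x)=\Big(i_{W,n}(x),\ A\mapsto\int_{i_{W,n}^{-1}(A)}W(x,y)\,d\mu(y)\Big).$$
They are the projections of a single map $i_W:X\to\MM$.
The law $\nu_W$ of $i_W$ under $\mu$ is the \emph{distribution on iterated degree measures} of $W$.

\begin{theorem}[Greb\'ik and Rocha \cite{GR}]\label{th:main}
For graphons $W$ and $U$ on $X$, each of the following conditions implies the others:
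\begin{enumerate}
\item every finite tree $T$ satisfies $t(T,W)=t(T,U)$,
\item $\nu_W=\nu_U$,
\item the quotients $W/\cC(W)$ and $U/\cC(U)$ are isomorphic,
\item $T_WS=ST_U$ for some Markov operator $S$ on $L^2(X,\mu)$,
\item $W_\cC$ and $U_\cD$ are weakly isomorphic for some $W$-invariant $\cC$ and some $U$-invariant $\cD$.
\end{enumerate}
\end{theorem}

Graphons that satisfy these conditions are called \emph{fractionally isomorphic}.
The theorem underlies the tree distance of B\"oker \cite{Bok21}, and further characterizations were added by Hladk\'y and Hng \cite{HH} and by Hladk\'y, Hng and Limbach \cite{HHL}.
B\"oker \cite{Bok23} extended it to the Weisfeiler--Leman hierarchy, and Zhou \cite[Appendix~C]{Zhou} to vector-valued kernels.
Both extensions adapt the original argument, and we know of no earlier proof that takes a different route.

Section~\ref{sec:strategy} outlines our argument and compares it with the original one.
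Sections~\ref{sec:sub}, \ref{sec:tree} and~\ref{sec:didm} supply the ingredients, which are put together in Section~\ref{sec:proof}.
All functions are real valued, and identities in $L^2$ are meant almost everywhere.

\section{Structure of the proof}\label{sec:strategy}

We prove the cycle (1) $\Rightarrow$ (3) $\Rightarrow$ (4) $\Rightarrow$ (2) $\Rightarrow$ (1) and then attach (5) to it.
\begin{itemize}
\item (1) $\Rightarrow$ (3): the densities of rooted trees map $X$ to the Hilbert cube, and this is a quotient map for $\cC(W)$. Tree densities determine the image measure, and the measure determines the quotient graphon (Section~\ref{sec:tree}).
\item (3) $\Rightarrow$ (4): we average over one quotient map and pull back along the other (Section~\ref{sec:sub}).
\item (4) $\Rightarrow$ (2): the pairs $(f,g)$ with $Sg=f$ and $S^*f=g$ are closed under the operations from which iterated degree measures are built (Section~\ref{sec:didm}).
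\item (2) $\Rightarrow$ (1): the density of a rooted tree is a function of $i_W$ (Section~\ref{sec:didm}).
\item (3) $\Rightarrow$ (5) $\Rightarrow$ (1): the first step is immediate, and the second is (4) $\Rightarrow$ (1) for $S=\EE({-}|\cC)$.
\end{itemize}

The saving comes from this order.
In \cite{GR} the order is (1) $\Rightarrow$ (2) $\Rightarrow$ (3) $\Rightarrow$ (4) $\Rightarrow$ (5) $\Rightarrow$ (1), and three of the steps are substantial.
For (1) $\Rightarrow$ (2), trees are shown to separate the points of $\MM$, by the Stone--Weierstrass theorem on every $\MM_n$.
For (2) $\Rightarrow$ (3), a kernel on $\MM$ is built by Kolmogorov extension and Radon--Nikodym derivatives, and is identified with the quotient through a filtration of $\cC(W)$.
For (4) $\Rightarrow$ (5), one needs the mean ergodic theorem, the classification of Markov projections, and the realization of Markov isomorphisms by point maps.
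Our cycle contains none of these three implications and uses none of these constructions.
We do not reprove the by-products of the original method, such as the continuity of $W\mapsto\nu_W$, which are not part of Theorem~\ref{th:main}.

\section{Subalgebras}\label{sec:sub}

Let $q:(X,\mu)\to(Y,\rho)$ be a quotient map for $\cC$ and put $I_qh=h\circ q$.
This is a Markov operator and, by Theorem~\ref{th:doob}, an isometry of $L^2(Y,\rho)$ onto $L^2(X,\cC,\mu)$.
We need two identities, which also appear in \cite[Section~5]{GR}.

\begin{claim}\label{cl:quotient}
Let $\cC$ be $W$-invariant and $P=\EE({-}|\cC)$. Then
\begin{enumerate}
\item[(i)] $T_WP=T_{W_\cC}=PT_{W_\cC}$,
\item[(ii)] $T_WI_q=I_qT_{W/\cC}$ for every quotient map $q$ for $\cC$.
\end{enumerate}
\end{claim}
\begin{proof}
{\bf (i)} Write $(f\otimes g)(x,y)=f(x)g(y)$.
Integration over rectangles shows that $\EE(f\otimes g|\cC\times\cC)=Pf\otimes Pg$ for $f,g\in L^2(X,\mu)$.
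Hence $\langle W_\cC,f\otimes g\rangle=\langle W,Pf\otimes Pg\rangle$, that is, $T_{W_\cC}=PT_WP$.
Now use $P^2=P$ and the invariance of $\cC$, which says that $PT_WP=T_WP$.

{\bf (ii)} Let $V=W/\cC$, so that $W_\cC=V^q$.
By (i) and a change of variables, $T_WI_q=T_WPI_q=T_{V^q}I_q=I_qT_V$.
\end{proof}

\section{Tree functions}\label{sec:tree}

Here we describe $\cC(W)$ and $W/\cC(W)$ in terms of trees alone.

\subsection{The minimum invariant sub-$\sigma$-algebra}

Let $\mathscr{R}$ be the countable set of finite rooted trees up to isomorphism, and let $\bullet$ be the tree with one vertex.
The product $\tau\theta$ of two rooted trees is obtained by identifying their roots, and $\tau^+$ is obtained by joining the root of $\tau$ to a new vertex, which becomes the root.
Every $\tau\ne\bullet$ can be written as $\tau_1^+\cdots\tau_k^+$, where the $\tau_j$ have smaller height than $\tau$.

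The \emph{tree function} $f^W_\tau:X\to[0,1]$ is given by the integral that defines $t(\tau,W)$, with the variable of the root left free, cf.\ \cite[Section~7]{GR}.
By Fubini's theorem it is Borel and
\begin{equation}\label{eq:rules}
f^W_\bullet=\one,\qquad f^W_{\tau\theta}=f^W_\tau f^W_\theta,\qquad f^W_{\tau^+}=T_Wf^W_\tau,\qquad \int_Xf^W_\tau\,d\mu=t(\tau,W).
\end{equation}

\begin{proposition}\label{pr:minimum}
The minimum $W$-invariant sub-$\sigma$-algebra exists and equals $\sigma_\mu(f^W_\tau:\tau\in\mathscr{R})$.
The tree functions span a dense subspace of $L^2(X,\cC(W),\mu)$.
\end{proposition}
\begin{proof}
Let $\cC=\sigma_\mu(f^W_\tau:\tau\in\mathscr{R})$ and let $L$ be the closed span of the tree functions in $L^2(X,\mu)$.
By \eqref{eq:rules}, the tree functions include $\one$ and are closed under multiplication.
So Theorem~\ref{th:monotone}, applied to the space of bounded Borel functions that lie in $L$, gives $L=L^2(X,\cC,\mu)$.
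Since $T_W$ sends tree functions to tree functions, $\cC$ is $W$-invariant.
If $\cD$ is any $W$-invariant sub-$\sigma$-algebra, then every $f^W_\tau$ is $\cD$-measurable, by \eqref{eq:rules} and induction on the height.
Thus $\cC\subseteq\cD$.
\end{proof}

\subsection{The quotient on the Hilbert cube}

Let $K=[0,1]^{\mathscr{R}}$, with coordinate functions $z_\tau$.
Define
$$q_W:X\to K,\qquad q_W(x)=\big(f^W_\tau(x)\big)_{\tau\in\mathscr{R}},$$
and let $\rho_W$ be the law of $q_W$.
By Proposition~\ref{pr:minimum}, $q_W$ is a quotient map for $\cC(W)$, so we may regard $W/\cC(W)$ as a graphon on $(K,\rho_W)$.
The idea of reading homomorphism densities as moments goes back to Borgs, Chayes and Lov\'asz \cite{BCL}.

\begin{proposition}\label{pr:cube}
Let $W$ be a graphon. Then
\begin{enumerate}
\item[(i)] the tree densities of $W$ determine $\rho_W$,
\item[(ii)] up to a null set, $W/\cC(W)$ is the only graphon $V$ on $(K,\rho_W)$ such that $T_Vz_\tau=z_{\tau^+}$ for all $\tau\in\mathscr{R}$.
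\end{enumerate}
\end{proposition}
\begin{proof}
{\bf (i)} By \eqref{eq:rules}, the integral of any monomial is a tree density:
$$\int_Kz_{\tau_1}\cdots z_{\tau_k}\,d\rho_W=\int_Xf^W_{\tau_1}\cdots f^W_{\tau_k}\,d\mu=t(\tau_1\cdots\tau_k,W).$$
Two probability measures on $K$ that agree on monomials agree on all bounded Borel functions, by Theorem~\ref{th:monotone}.

{\bf (ii)} Let $V=W/\cC(W)$.
The isometry $I=I_{q_W}$ of $L^2(K,\rho_W)$ onto $L^2(X,\cC(W),\mu)$ sends $z_\tau$ to $f^W_\tau$.
Claim~\ref{cl:quotient}~(ii) gives
$$IT_Vz_\tau=T_Wf^W_\tau=f^W_{\tau^+}=Iz_{\tau^+},$$
so $T_Vz_\tau=z_{\tau^+}$.
By Proposition~\ref{pr:minimum}, the $z_\tau$ span a dense subspace of $L^2(K,\rho_W)$.
Therefore these equations determine $T_V$, and hence $V$.
\end{proof}

\section{Distributions on iterated degree measures}\label{sec:didm}

We show that $\nu_W$ determines the tree densities, and that it is preserved by Markov operators as in (4).
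A bounded Borel function $h$ on $\MM_n$ gives two bounded Borel functions on $\MM_{n+1}=\MM_n\times\mathscr{M}_{\le1}(\MM_n)$, namely
$$\bar h(\alpha,\kappa)=h(\alpha)\qquad\text{and}\qquad h^+(\alpha,\kappa)=\int_{\MM_n}h\,d\kappa.$$
By Theorem~\ref{th:borel}, the functions of these two kinds generate the Borel $\sigma$-algebra of $\MM_{n+1}$.
The definition of $i_{W,n+1}$ says that
\begin{equation}\label{eq:step}
\bar h\circ i_{W,n+1}=h\circ i_{W,n}\qquad\text{and}\qquad h^+\circ i_{W,n+1}=T_W(h\circ i_{W,n}).
\end{equation}
In particular, each $i_{W,n}$ is Borel by induction, and $\nu_W$ is well defined.

\subsection{From iterated degrees to trees}

\begin{claim}\label{cl:factor}
For every $\tau\in\mathscr{R}$ of height at most $n$ there is a bounded Borel function $h$ on $\MM_n$ such that $f^W_\tau=h\circ i_{W,n}$ for all graphons $W$.
\end{claim}
\begin{proof}
Use induction on $n$.
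For $\tau=\bullet$ take $h=\one$.
Otherwise $n\ge1$ and $\tau=\tau_1^+\cdots\tau_k^+$, where each $\tau_j$ has a corresponding function $h_j$ on $\MM_{n-1}$.
By \eqref{eq:rules} and \eqref{eq:step}, we can take $h=h_1^+\cdots h_k^+$.
\end{proof}

\subsection{From Markov operators to iterated degrees}

\begin{definition}
Let $S$ be a Markov operator on $L^2(X,\mu)$.
A pair $(f,g)$ of bounded Borel functions on $X$ is \emph{matched} if $Sg=f$ and $S^*f=g$.
\end{definition}

The next proposition takes the place of Tinhofer's lemma.
Its proof is a commutative case of the multiplicative domain argument from operator algebras, see Choi \cite{Choi}.

\begin{proposition}\label{pr:matched}
Under coordinatewise operations, the matched pairs form an algebra that contains $(\one,\one)$ and is closed under bounded pointwise convergence.
\end{proposition}
\begin{proof}
Since $S$ and $S^*$ are bounded linear operators on $L^2(X,\mu)$ that fix $\one$, only products need an argument.
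By the identity $4ab=(a+b)^2-(a-b)^2$, it is enough to treat squares.
Let $(f,g)$ be matched.
Outside one null set, for all rational $c$,
$$0\le S\big((g-c)^2\big)=S(g^2)-2cf+c^2.$$
Letting $c$ tend to $f(x)$ at each such point $x$, we get $S(g^2)\ge f^2$.
The two sides have the same integral, because
$$\int_XS(g^2)\,d\mu=\langle g,g\rangle=\langle g,S^*f\rangle=\langle Sg,f\rangle=\int_Xf^2\,d\mu.$$
Hence $S(g^2)=f^2$.
The same argument for the Markov operator $S^*$ gives $S^*(f^2)=g^2$.
\end{proof}

\begin{proposition}\label{pr:markov}
If $T_WS=ST_U$ for a Markov operator $S$, then $\nu_W=\nu_U$.
\end{proposition}
\begin{proof}
Taking adjoints gives $S^*T_W=T_US^*$.
So if $(f,g)$ is matched, then $ST_Ug=T_Wf$ and $S^*T_Wf=T_Ug$, that is, $(T_Wf,T_Ug)$ is matched.

Let $\cH_n$ be the set of bounded Borel functions $h$ on $\MM_n$ for which $(h\circ i_{W,n},h\circ i_{U,n})$ is matched.
By Proposition~\ref{pr:matched}, it is an algebra that contains $\one$ and is closed under bounded pointwise convergence.
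We claim that it contains all bounded Borel functions.
This is clear for $n=0$.
If it holds for $n$, then by \eqref{eq:step} and the first paragraph $\cH_{n+1}$ contains all the functions $\bar h$ and $h^+$.
These generate the Borel $\sigma$-algebra, so Theorem~\ref{th:monotone} with $\mathcal{F}=\cH=\cH_{n+1}$ gives the claim for $n+1$.

Since $S$ preserves integrals, it follows that $i_{W,n}$ and $i_{U,n}$ have the same law for every $n$.
Thus $\nu_W$ and $\nu_U$ agree on the cylinder sets of $\MM$, and so they are equal.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
{\bf (1) $\Rightarrow$ (3).}
We have $\rho_W=\rho_U$ by Proposition~\ref{pr:cube}~(i).
By Proposition~\ref{pr:cube}~(ii), the two quotients are then the same graphon on $(K,\rho_W)$.

{\bf (3) $\Rightarrow$ (4) and (5).}
Compose one of the quotient maps with the isomorphism.
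This gives quotient maps $q$ for $\cC(W)$ and $r$ for $\cC(U)$ into the same space, and a graphon $V$ on that space with $W_{\cC(W)}=V^q$ and $U_{\cC(U)}=V^r$.
Two pull-backs of $V$ are weakly isomorphic, which proves (5).
By Claim~\ref{cl:quotient}~(ii), the Markov operator $S=I_qI_r^*$ satisfies
$$T_WS=I_qT_VI_r^*=I_q(I_rT_V)^*=I_q(T_UI_r)^*=ST_U,$$
which proves (4).

{\bf (4) $\Rightarrow$ (2).}
This is Proposition~\ref{pr:markov}.

{\bf (2) $\Rightarrow$ (1).}
Choose a root of $T$ and take $n$ and $h$ from Claim~\ref{cl:factor}.
By (2), the maps $i_{W,n}$ and $i_{U,n}$ have the same law, so
$$t(T,W)=\int_Xh\circ i_{W,n}\,d\mu=\int_Xh\circ i_{U,n}\,d\mu=t(T,U).$$

{\bf (5) $\Rightarrow$ (1).}
By Claim~\ref{cl:quotient}~(i), the graphons $W$ and $W_\cC$ satisfy (4) with $S=\EE({-}|\cC)$.
As we have shown that (4) implies (1), they have the same tree densities.
The same holds for $U$ and $U_\cD$.
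Therefore $t(T,W)=t(T,W_\cC)=t(T,U_\cD)=t(T,U)$ for every finite tree $T$.
\end{proof}

\appendix
\section{Standard facts on measurability}\label{app}

Bounded pointwise convergence means pointwise convergence of a uniformly bounded sequence.
On a probability space it implies convergence in $L^2$, and hence convergence of integrals.

\begin{theorem}[Monotone class theorem, {\cite[Chapter~I, Theorem~21]{DM}}]\label{th:monotone}
Let $\cH$ be a vector space of bounded real functions on a set.
Suppose that $\cH$ contains $\one$ and is closed under bounded pointwise convergence, and that $\mathcal{F}\subseteq\cH$ is closed under multiplication.
Then $\cH$ contains every bounded function that is measurable for the $\sigma$-algebra generated by $\mathcal{F}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~17.24]{Kec}}]\label{th:borel}
For a compact metrizable space $Z$, the Borel $\sigma$-algebra of $\mathscr{M}_{\le1}(Z)$ is generated by the maps $\kappa\mapsto\int_Zh\,d\kappa$ with $h$ bounded and Borel.
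\end{theorem}

The reference treats probability measures; to apply it, place the missing mass on an extra isolated point.

\begin{theorem}[Doob--Dynkin lemma, {\cite[Lemmas~1.13 and~1.25]{Kal}}]\label{th:doob}
Let $Y$ and $Z$ be standard Borel spaces and let $q:X\to Y$ be Borel.
Every $\sigma_\mu(q)$-measurable map $X\to Z$ is almost everywhere equal to $h\circ q$ for some Borel map $h:Y\to Z$.
\end{theorem}

This lemma justifies the definition of $W/\cC$ in Section~\ref{sec:defs}.
Applied to $q\times q$, it gives a graphon $V$ with $V^q=W_\cC$, and $V$ is unique almost everywhere because $q$ preserves measure.
If $q'$ is another quotient map for $\cC$, with graphon $V'$, then $q'=j\circ q$ and $q=k\circ q'$ almost everywhere for some Borel maps $j$ and $k$.
These maps preserve measure and are mutually inverse on conull sets, and $V=(V')^j$ by uniqueness.
So $V$ and $V'$ are isomorphic.

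\end{document}
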